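# The action–Maslov homomorphism of Grassmannians, flag manifolds and toric manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Polterovich's action–Maslov homomorphism vanishes for all complex Grassmannians, all full flag manifolds, all Kähler–Einstein toric Fano manifolds, and all products of these. It also vanishes for Fano complete intersections. It does not vanish for the partial flag manifold $Fl(1,2;4)$.

## 1. Introduction

Let $(X,\omega)$ be a closed connected monotone symplectic manifold of dimension $2N$, scaled so that $[\omega]=c_1(X)$. A loop $\gamma\in\pi_1\mathrm{Ham}(X)$ defines a fibration $X\to P\to S^2$. Let $\epsilon\in H^2(P)$ be dual to the fibre, $c$ the vertical first Chern class, and $u$ the coupling class, defined by $u|_X=[\omega]$ and $u^{N+1}=0$. Polterovich's action–Maslov homomorphism [P] is given by
$$u=c+I(\gamma)\,\epsilon .$$
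The asymptotic spectral invariants, and with them the Entov–Polterovich Calabi quasimorphisms, descend from the universal cover to $\mathrm{Ham}(X)$ exactly when $I=0$. In that case $\mathrm{Ham}(X)$ has infinite Hofer diameter [EP1, EP2, M2].

**Known results.** Entov and Polterovich proved $I=0$ for $\mathbb{CP}^n$ [EP1, EP2]. McDuff [M2] gave criteria involving a large minimal Chern number or an undeformed quantum product. She also introduced *property $\mathcal D$*: the subring $\mathcal D\subset H^{\rm ev}(X)$ generated by $H^2$ has an orthogonal complement $\mathcal V$, and all two-point invariants between $\mathcal D$ and $\mathcal V$ vanish.

Branson [B] proved that $I=0$ if property $\mathcal D$ holds and every Seidel element has a scalar power. He deduced $I=0$ for products of projective spaces and for $Gr(2,4)$, and his thesis treats $\mathbb{CP}^2\#3\overline{\mathbb{CP}}{}^2$. He notes that property $\mathcal D$ fails for all remaining Grassmannians.

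Caviedes Castro [C, Remark 6.6] raises the descent problem for monotone coadjoint orbits and records that it is open even for Grassmannians. For toric manifolds, $I$ was computed on loops in the torus [EP2], and Shelukhin [Sh, §1.3] records its computation on all loops as open. I know of no later solution of these problems.

**New results.**

**Theorem A.** *Let*
$$X=Gr(k_1,n_1)\times\dots\times Gr(k_s,n_s)\times G/B\times Y$$
*with its monotone Kähler form, where $G$ is complex semisimple and $Y$ is a smooth toric Fano variety with compact torus $T$. Any of the factors may be absent.*

1. *If $Y$ is absent, then $I=0$. Moreover $H^*(P;\mathbb C)\cong H^*(X;\mathbb C)\otimes H^*(S^2;\mathbb C)$ as rings, for every loop.*
2. *In general, $I=0$ if and only if $Y$ admits a Kähler–Einstein metric.*
3. *If $X=Y$, then $I(\pi_1\mathrm{Ham}(Y))=I(\pi_1T)$.*

In particular, the Calabi quasimorphisms of every complex Grassmannian descend to $\mathrm{Ham}$.

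**Theorem B.** *Let $X$ be any closed monotone manifold. Suppose that quantum multiplication by $[\omega]$, with the Novikov variables set to $1$, preserves the span of $1,[\omega],\dots,[\omega]^N$. Then $I=0$. In particular, $I=0$ for every smooth Fano complete intersection in projective space.*

When $b_2=1$, property $\mathcal D$ implies this hypothesis by the divisor axiom. So in that case Branson's assumption on Seidel elements can be deleted.

**Theorem C.** *The monotone flag manifold $Fl(1,2;4)$ has a Hamiltonian circle action with $I=-33/125$.*

Thus descent fails for some monotone coadjoint orbits, and a Kähler–Einstein metric does not force $I=0$.

To prove Theorem A, we show that $I(\gamma)$ depends only on $H^*(P)$, viewed as a first-order deformation of the ring $H^*(X)$. This view of $H^*(P)$ goes back to Seidel [Se2]. We then express the deformation as a logarithmic derivative of the Seidel element in *big* quantum cohomology. We neither use nor prove that Seidel elements have finite order.

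## 2. Gromov–Witten input

All degrees are half the real degree, and curve classes are taken modulo torsion. Put $H=H^{\rm ev}(X;\mathbb C)$, $\tilde H=H^{\rm ev}(P;\mathbb C)$ and $\mathbb D=\mathbb C[\epsilon]/\epsilon^2$. We use the usual axioms for genus zero invariants of the closed symplectic manifold $P$, together with three standard facts.

**(F1)** $\tilde H$ is free over $\mathbb D$, and $\tilde H/\epsilon\tilde H=H$ [LMP, M1]. For $a\in H$ we write $\epsilon a$ for $\epsilon$ times any lift of $a$.

**(F2)** Invariants of $P$ in classes with $\epsilon(\beta)<0$ vanish. If $\epsilon(\beta)=0$, they vanish unless $\beta=0$, or $\beta\in H_2(X)$ and $c_1(\beta)>0$. For such $\beta$,
$$\langle \epsilon a_1,a_2,\dots,a_m\rangle^P_\beta=\langle a_1,a_2|_X,\dots,a_m|_X\rangle^X_\beta .$$
This is stated for $m=3$ in [M1, §1.3], and the argument is the same for all $m$. For a fibred almost complex structure, each such curve lies in one fibre. By monotonicity the invariants are ordinary counts of simple curves, and one represents $\epsilon a_1$ by a cycle in a generic fibre.

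**(F3)** For a section class $\sigma$, meaning $\epsilon(\sigma)=1$, define $\mathsf S_\sigma\in\operatorname{End}H$ by $\int_X\mathsf S_\sigma(a)b=\langle\epsilon a,\epsilon b\rangle^P_\sigma$. It has degree $-c(\sigma)$. For a reference section class $\sigma_0$, the operator $\sum_\beta q^\beta\mathsf S_{\sigma_0+\beta}$ is quantum multiplication by the Seidel element. This element is multiplicative in the pair $(\gamma,\sigma_0)$, hence invertible. It and its inverse have integer coefficients. See [Se1], [MS, §11.4] and [B, §4].

For fixed insertions and fixed $\epsilon(\beta)$, the dimension axiom fixes $c(\beta)$ and hence the area of $\beta$. So only finitely many classes contribute.

## 3. A trace formula and the proof of Theorem B

In this section we set the Novikov variables of $X$ to $1$. Let $C_0=[\omega]*$ and $\mathsf S=\sum_\sigma\mathsf S_\sigma$, and let $\mu$ be the degree operator on $H$. Choose a graded splitting $\tilde H=H\oplus\epsilon H$. Then
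$$c\cup a=[\omega]a+\epsilon\,\Theta a\qquad(a\in H)$$
for a degree-preserving operator $\Theta$.

**Lemma 3.1.** *If $Z\in\operatorname{End}H$ preserves degree and commutes with $C_0$, then*
$$\operatorname{tr}(Z\Theta)=\operatorname{tr}(Z\mu)-\operatorname{tr}(Z\,\mathsf S^{-1}\mu\,\mathsf S).$$
*In particular, $\operatorname{tr}\Theta=0$.*

*Proof.* In the small quantum product of $P$, weight each class $\beta$ by $Q^{\epsilon(\beta)}$. Modulo $Q^2$, write $c*=C+QT'$ and $\epsilon*=\epsilon+QT$. By (F2), (F3) and the divisor axiom,
$$\epsilon=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad C=\begin{pmatrix}C_0&0\\C_1&C_0\end{pmatrix},\quad T_{12}=\mathsf S,\quad T'_{12}=\sum_\sigma c(\sigma)\mathsf S_\sigma=[\mathsf S,\mu].$$
Here $C_1-\Theta$ strictly lowers degree.

The operators $c*$ and $\epsilon*$ commute, so $CT+T'\epsilon=TC+\epsilon T'$. The $(1,2)$ block gives $[C_0,\mathsf S]=0$. The $(1,1)$ block gives
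$$\mathsf SC_1=[C_0,T_{11}]+[\mathsf S,\mu].$$
Multiply on the left by $Z\mathsf S^{-1}$, which commutes with $C_0$, and take traces. ∎

**Proof of Theorem B.** The intersection form is nondegenerate on the span of the powers of $[\omega]$. Let $\Pi$ be the orthogonal projection onto this span. It preserves degree, and it commutes with the self-adjoint operator $C_0$.

Choose the splitting so that $[\omega]^j$ lifts to $u^j$ for $0\le j\le N$. Since $c=u-I(\gamma)\epsilon$ and $u^{N+1}=0$, we get $\Theta\Pi=-I(\gamma)\Pi$. Define a regular function on $GL(H)$ by
$$f(g)=\operatorname{tr}(\Pi g^{-1}\mu g)-\operatorname{tr}(\Pi\mu).$$
Lemma 3.1, applied to $\gamma^m$, gives $f(\mathsf S^m)=m(N+1)I(\gamma)$ for all $m\in\mathbb Z$.

Hence $f$ is a homomorphism to $(\mathbb C,+)$ on the Zariski closure $\Gamma$ of $\{\mathsf S^m\}$. Its differential at the identity is $L\mapsto\operatorname{tr}([\Pi,\mu]L)=0$. So $f$ vanishes on the identity component of $\Gamma$, which has finite index. Therefore $I(\gamma)=0$.

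Now let $X$ be a Fano complete intersection. The monodromy of the family of smooth complete intersections of the same multidegree acts by symplectomorphisms, so it commutes with $C_0$. By Deligne's invariant cycle theorem, its invariant classes are spanned by the powers of the hyperplane class. So the hypothesis holds. ∎

## 4. The Seidel element and the ring $H^*(P)$

In §§4–6, $X$ is as in Theorem A.

### 4.1. The deformation class

Choose homogeneous generators $a_1,\dots,a_m$ of $H$, each pulled back from one factor. We require $a_1,\dots,a_b$ to be a basis of $H^2(X;\mathbb Z)$. The other generators have degree at least $2$ and come from Grassmannian factors. Let $J\subset\mathbb C[p]=\mathbb C[p_1,\dots,p_m]$ be the ideal of relations.

Choose homogeneous lifts $\tilde a_j\in\tilde H$, and define a $\mathbb C[p]$-linear map $\delta=\delta_\gamma:J\to H$ of degree $-1$ by
$$r(\tilde a)=\epsilon\,\delta(r).$$
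Call such a map *trivial* if it is the restriction of a derivation $\mathbb C[p]\to H$. The derivation can be taken of degree $-1$. Changing the lifts adds an arbitrary trivial map to $\delta$. In particular, if $\delta$ is trivial then $\tilde H\cong H\otimes\mathbb D$ as rings.

**Lemma 4.1.** *There is a linear functional $L$, independent of $\gamma$ and zero on trivial maps, such that $I(\gamma)=L(\delta_\gamma)$.*

*Proof.* Write $[\omega]=\ell(a)$ with $\ell$ linear. Then $u=\ell(\tilde a)+\lambda_1\epsilon$ and $c=\ell(\tilde a)+\lambda_2\epsilon$, with $I(\gamma)=\lambda_1-\lambda_2$.

Choose monomials $e_i$ giving a basis of $H$, with dual basis $e_i^*$. Write $\ell e_i=\sum_jc_{ij}e_j+r_i$ with $r_i\in J$. The identities $u^{N+1}=0$ and $\operatorname{tr}\Theta=0$ become
$$\delta(\ell^{N+1})+(N+1)\lambda_1[\omega]^N=0,\qquad \sum_ie_i^*(\delta(r_i))+\lambda_2\dim H=0 .$$
These define $L$, and they hold for any lifts. Applying them to the constant loop shows that $L$ kills trivial maps. ∎

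### 4.2. Big quantum cohomology

Take $\tilde a_1,\dots,\tilde a_b$ integral. Put
$$\Lambda=\mathbb C[q_1^{\pm1},\dots,q_b^{\pm1}][[t_{b+1},\dots,t_m]],\qquad q^\beta=\prod_{j\le b} q_j^{\tilde a_j(\beta)}.$$
Let $\hat A=\tilde H\otimes\Lambda[[Q]]$ be the big quantum ring of $P$ at the point $\sum_{j>b}t_j\tilde a_j$, with $\beta$ weighted by $q^\beta Q^{\epsilon(\beta)}$.

The quotient $\tilde A=\hat A/Q$ involves only fibre classes, and in it $\epsilon*=\epsilon\cup$. By (F2), $A=\tilde A/\epsilon=H\otimes\Lambda$ is the big quantum ring of $X$ at $\sum t_ja_j$. The rings $\tilde A$ and $A$ are graded by $\deg q^\beta=c_1(\beta)$, for $\beta\in H_2(X)$, and $\deg t_j=1-\deg a_j$.

Write $\epsilon*\epsilon=Q\tilde S+O(Q^2)$, and let $S\in A$ be the image of $\tilde S$. At $t=0$ it is the Seidel element of (F3), so $S$ is a unit. For a derivation $\xi$ of $A$, put $\theta(\xi)=S^{-1}\xi(S)$. Then
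$$\xi\theta(\eta)-\eta\theta(\xi)=\theta([\xi,\eta]).\tag{1}$$

Let $\Lambda_+\subset\Lambda$ consist of the series involving only $q^0$ and the $q^\beta$ with $c_1(\beta)>0$. Let $\mathrm{CT}$ denote the coefficient of $q^0$. By (F2), $\tilde H\otimes\Lambda_+$ and $A_+=H\otimes\Lambda_+$ are subrings of $\tilde A$ and $A$. On these subrings $\mathrm{CT}$ takes quantum products to cup products.

Monomials in the generators and $\epsilon$ that form a basis under the cup product remain a basis under the quantum product. Indeed, modulo $(t,Q)$ the transition matrix is unitriangular by degree. So every element of each ring above is a quantum polynomial in these classes, over the corresponding coefficient ring. A *relation* of $A$ is a polynomial $R\in\Lambda[p]$ with $R(a*)=0$.

Put $\partial_j=q_j\partial/\partial q_j$ for $1\le j\le b$ and $\partial_j=\partial/\partial t_j$ for $j>b$. Define
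$$\{F,G\}=\sum_j\Big(\frac{\partial F}{\partial p_j}\,\partial_jG-\partial_jF\,\frac{\partial G}{\partial p_j}\Big).$$
For $\hat A$ we include one more variable $p_0$, standing for $\epsilon$, with $\partial_0=Q\partial/\partial Q$. The following observation goes back to Givental and Kim [GK].

**Lemma 4.2.** *The ideals of relations of $A$ and of $\hat A$ are closed under the bracket.*

*Proof.* The matrices $C_j$ of quantum multiplication by the generators commute and satisfy $\partial_iC_j=\partial_jC_i$. Hence the operators $\nabla_j=z\partial_j+C_j$ commute, where $z$ is an indeterminate.

Let $\hat F=F(\nabla)$, with coefficients written on the left. Then $\hat F\equiv F(C)$ modulo $z$, and $[\hat F,\hat G]\equiv z\widehat{\{F,G\}}$ modulo $z^2$. If $F(C)=G(C)=0$, then $\hat F$ and $\hat G$ are divisible by $z$, so their commutator is divisible by $z^2$. Thus $\{F,G\}(C)=0$. ∎

So each relation $R$ of $A$ gives a derivation $\xi_R=\{R,\cdot\}$ of $A$. It also gives an element $g_R\in A$, defined by $R(\tilde a*)=\epsilon g_R$ in $\tilde A$.

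**Proposition 4.3.** $g_R=\theta(\xi_R)$.

*Proof.* Represent $S$ and $g_R$ by polynomials in $\Lambda[p_1,\dots,p_m]$. Then $\hat A$ has relations of the form
$$F=p_0^2-Q(S+p_0F_1+QF_2),\qquad G=R-p_0g_R-QG_1 .$$
Compute $\{F,G\}$ modulo $(Qp_0,Q^2)$. The term $j=0$ gives $-QSg_R$, and the other terms give $Q\{R,S\}$.

By Lemma 4.2, $\{F,G\}$ vanishes in $\hat A$. Divide by $Q$ and reduce modulo $(Q,\epsilon)$ to get $Sg_R=\{R,S\}$ in $A$. ∎

### 4.3. Working with one factor

Write $X=X_1\times X'$, where $X_1$ is one of the factors in Theorem A, so that $H=H_1\otimes H'$. Let $J_1$ be the ideal of relations among the generators of $H_1$.

By the quantum Künneth formula ([Be], [Ma, III.7]), the big quantum ring at $\tau_1\otimes1+1\otimes\tau'$ is the tensor product of the rings at $\tau_1$ and $\tau'$. Thus $A=A_1\hat\otimes A'$. For a relation $R$ of $A_1$, the derivation $\xi_R$ acts only on $A_1$. We may therefore set the $t$-variables of $X'$ to zero in Proposition 4.3. We do so from now on, so that $A'$ is the small quantum ring of $X'$.

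Every homogeneous $r\in J_1$ has a *quantum lift*: a homogeneous relation $R$ of $A_1$, with coefficients in $\Lambda_+$, such that $\mathrm{CT}(R)=r$. For such $R$,
$$\theta(\xi_R)=g_R\in A_+,\qquad \deg g_R=\deg r-1,\qquad \mathrm{CT}(g_R)=\delta(r).\tag{2}$$

We use the following descriptions of the small quantum rings, with the $q_j$ inverted.

* For $Gr(k,n)$, the ring is generated over $\mathbb Z[q^{\pm1}]$ by the coefficients of a monic polynomial $\Phi(x)$ of degree $k$, subject to $x^n\equiv(-1)^{k-1}q \pmod\Phi$ [ST]. It has rank $\binom nk$ and has $\binom nk$ complex points over each $q\neq0$, so it is reduced.
* For $G/B$, the ring is a domain [Ko, LS].
* For $Y$, let $D_j$ be the toric divisor classes. The Seidel element of the suitably oriented rotation $\gamma_j$ about $D_j$ is $D_j$, for a suitable reference section. The same holds on the Fano manifold $Y\times X'$. Moreover $q^\beta=\prod_j D_j^{D_j(\beta)}$ [MT, Theorem 1.10 and §5]. So the ring is a quotient of the domain $\mathrm{Sym}(H^2(Y))[D_j^{-1}]$. Both have dimension $b_2(Y)$, so they are equal.

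Hence $A|_{t=0}$ is reduced. Write its spectrum as $\Sigma_1\times\Sigma'$. Let $\mathcal E$ and $\mathcal E'$ be the derivations of $A$ given by the gradings of $A_1$ and $A'$.

**Lemma 4.4.** *At $t=0$, the functions $\theta(\mathcal E)$ and $\theta(\mathcal E')$ are locally constant on $\Sigma_1\times\Sigma'$.*

*Proof.* Each grading defines a $\mathbb C^*$-action. Along an orbit the unit $S$ is a monomial, and the function in question is its exponent. A continuous integer-valued function is locally constant. ∎

Locally constant functions are linear combinations of idempotents, so every derivation of $A|_{t=0}$ kills them.

## 5. Grassmannian factors

**Proposition 5.1.** *If $X_1=Gr(k,n)$, then $\delta|_{J_1}$ is trivial.*

We may assume $k\le n-k$. Put $\kappa=(-1)^{k-1}$. Let $x_1,\dots,x_k$ be the Chern roots of the dual of the tautological bundle $V$, and let $\Phi(x)=\prod(x-x_i)$. Write $p_m=\sum x_i^m$, and let $h_m$ be the complete symmetric polynomial. We use $p_1,\dots,p_k$ as generators and put $\mathcal P=\mathbb C[p_1,\dots,p_k]$.

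The ideal $J_1$ is generated by $r_i=h_{n+1-i}$ for $1\le i\le k$. It is also generated by the coefficients of the remainder $\rho$ in
$$x^n=\Phi(x)U(x)+\rho(x),\qquad\deg_x\rho<k .$$
In particular $p_m\in J_1$ for $m\ge n$. The chain rule gives
$$mx^{m-1}\equiv\sum_{j=1}^k\frac{\partial p_m}{\partial p_j}\,jx^{j-1}\pmod{\Phi}.\tag{3}$$
Hence $\partial p_m/\partial p_j\in J_1$ for $m>n$.

The parameters of $A_1$ are $q,t_2,\dots,t_k$. Put $\tau=\sum_{l\ge2}t_lp_l$ and $\dot\tau(x)=\sum_{l\ge2}l\,t_lx^{l-1}$.

Steps 1–4 below show that $\delta(p_{n+1})=\dots=\delta(p_{n+k})=0$. Step 5 shows that this forces triviality.

### Step 1. Counting lines

The universal line is $Z=\{V_{k-1}\subset V\subset V_{k+1}\}$. It has an evaluation map $\mathrm{ev}:Z\to X_1$ and a $\mathbb P^1$-fibration $\pi$ forgetting $V$. Put $x=x_k=c_1((V/V_{k-1})^*)$ and $y=c_1((V_{k+1}/V)^*)$.

For $f\in\mathcal P$, let $f^s$ be obtained by replacing $x_k$ with $y$. In the ring $\mathcal P[x,y]/\Phi(x)$, define
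$$\mathsf df=\frac{f^s-f}{y-x},\qquad \Delta f=\frac{f^s-f-\sum_j\frac{\partial f}{\partial p_j}(y^j-x^j)}{(y-x)^2}.$$
In $H^*(Z)$ we have $\mathsf df=\pi^*\pi_*\mathrm{ev}^*f$. A degree one invariant is the integral over the space of lines of the product of the classes $\pi_*\mathrm{ev}^*f$ of its insertions. So
$$f*f'=ff'+q\,\mathrm{ev}_*(\mathsf df\,\mathsf df'\,e^{\mathsf d\tau})+O(q^2).$$
Since $\Delta(p_jf)=p_j\Delta f+\mathsf dp_j\,\mathsf df$, induction on monomials gives
$$f(a*)=f(a)+q\,\mathrm{ev}_*(e^{\mathsf d\tau}\Delta f)+O(q^2).\tag{4}$$

For $r\in J_1$ and $1\le j\le k$, define
$$G_j(r)=\mathrm{ev}_*(\mathsf dp_j\,e^{\mathsf d\tau}\Delta r)\in H_1[[t]].$$
This is $\mathcal P$-linear in $r$, because $\mathsf dr=0$ in $H^*(Z)$.

**Lemma 5.2.**

(a) *At $t=0$, $G_i(r_i)$ is a nonzero number.*

(b) *For $m>n$, we have $G_j(p_m)=\kappa j\sum_ix_i^{m-n+j-1}e^{\dot\tau(x_i)}$.*

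Formula (b) is suggested by the abelian/nonabelian correspondence [CKS]. We prove it directly.

*Proof.* The space $Z$ is a fibre product of two projective bundles over $X_1$. Therefore
$$\mathrm{ev}_*F(x,y)=\kappa\,[x^{-1}y^{-1}]\ \frac{F(x,y)\,\Phi(y)}{\Phi(x)\,y^n},\tag{5}$$
where we expand in decreasing powers, with coefficients in $H_1$.

(a) This class has degree zero, so we may work modulo $p_1,\dots,p_k$, that is, in $\mathbb C[x,y]/x^k$. In this ring $y-x$ is not a zero divisor. For $m>k$,
$$(y-x)^2\Delta h_m=h_m^s=(y-x)y^{m-1}.$$
Hence $\Delta h_m=h_{m-2}(x,y)$. Also $\mathsf dp_i=h_{i-1}(x,y)$. So $\kappa G_i(r_i)$ is the coefficient of $x^{k-1}y^{n-k-1}$ in $h_{i-1}(x,y)h_{n-1-i}(x,y)$, which is positive.

(b) Put
$$\Delta_m=\frac{y^m-x^m-mx^{m-1}(y-x)}{(y-x)^2}=\sum_{i=0}^{m-2}(i+1)x^iy^{m-2-i}.$$
By (3), $\Delta p_m=\Delta_m-\sum_j(\partial p_m/\partial p_j)\Delta_j$, which equals $\Delta_m$ in $H^*(Z)$.

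In (5) we may extend the sum defining $\Delta_m$ to all $i\ge0$. The new terms have $i\ge n$, and they contribute nothing because $x^n/\Phi(x)$ is a polynomial over $H_1$. This replaces $\Delta_m$ by $y^m/(y-x)^2$. With $F=\mathsf dp_j\,e^{\mathsf d\tau}$, we get
$$G_j(p_m)=\kappa[x^{-1}]\frac{\partial_y\big(y^{m-n}\Phi(y)F(x,y)\big)\big|_{y=x}}{\Phi(x)}=\kappa[x^{-1}]\frac{\Phi'(x)}{\Phi(x)}x^{m-n}F(x,x).$$
Finally, $F(x,x)=jx^{j-1}e^{\dot\tau(x)}$. ∎

### Step 2. The grading derivation

Choose quantum lifts $R_i$ of the $r_i$, and write
$$\xi_{R_i}(p_j)=-\partial_jR_i=qM_{ij}.$$
Here $M_{ij}\in A_{1,+}=H_1[q][[t]]$ has degree $j-i$. By (4), $\mathrm{CT}(M_{ij})=G_j(r_i)$.

At $t=0$ the matrix $M$ is triangular, and its diagonal entries are nonzero numbers by Lemma 5.2(a). So $M$ is invertible over $A_{1,+}$. Define $w_i\in A_{1,+}$ by $\sum_iw_iM_{ij}=jp_j$. We claim that
$$\sum_iw_i\xi_{R_i}=q\,\mathcal E.\tag{6}$$
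The two sides agree on every $p_j$. So their difference acts on polynomial representatives as $\sum_j\eta_j\partial_j$, for some $\eta_j\in A_1$. It kills the relations $R_i$, so $\sum_jM_{ij}\eta_j=0$. Hence all $\eta_j$ vanish, which proves (6).

Now consider
$$v=\sum_ix_i^{n+1}e^{-\dot\tau(x_i)}=p_{n+1}-\sum_{l\ge2}l\,t_l\,p_{n+l}+O(t^2)\ \in J_1[[t]].$$
By Lemma 5.2(b), $G_j(v)=\kappa jp_j$. Write $v=\sum v_ir_i$. Since $\mathrm{CT}(M)$ is invertible, $\mathrm{CT}(w_i)=\kappa v_i$ in $H_1[[t]]$.

Put $\psi=\theta(\mathcal E)$ and $\pi_l=\delta(p_{n+l})$. Applying $\theta$ to (6) and using (2), we obtain
$$\mathrm{CT}(q\psi)=\kappa\,\delta(v)=\kappa\Big(\pi_1-\sum_{l\ge2}l\,t_l\pi_l\Big)+O(t^2).\tag{7}$$

If $X=X_1$, then $S$ is homogeneous and $\psi$ is a constant. So (7) gives $\pi_1=\dots=\pi_k=0$ at once. Steps 3 and 4 are needed only for products.

### Step 3. The function $\psi|_{t=0}$ lies in $1\otimes A'$

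The ring $A'$ is finite and free over its Laurent ring. So every connected component of $\Sigma'$ contains a point $o$ at which all Novikov variables equal $1$. By Lemma 4.4, it suffices to show that $\psi$ is constant on $\Sigma_1\times\{o\}$.

Integral classes take values at $o$ in the ring $\overline{\mathbb Z}$ of algebraic integers. For each set $\Omega$ of $k$ distinct $n$-th roots of unity, substitute
$$\Phi=\prod_{\zeta\in\Omega}(x-\zeta z),\qquad q=\kappa z^n.$$
As $z$ ranges over $\mathbb C^*$, these curves cover $\Sigma_1$. By (F3), $S(\cdot,o)$ becomes a unit of $\overline{\mathbb Z}[z^{\pm1}]$. So it equals $\lambda_\Omega z^{m_\Omega}$, with $\lambda_\Omega$ a unit of $\overline{\mathbb Z}$. The value of $\psi$ on this curve is $m_\Omega$.

Let $\zeta,\zeta'$ be $n$-th roots of unity whose ratio has order a power of a prime $\ell$. They are congruent modulo any maximal ideal over $\ell$. Reducing modulo this ideal shows that applying the transposition $(\zeta\,\zeta')$ to $\Omega$ does not change $m_\Omega$.

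These transpositions are the edges of a connected graph on the $n$-th roots of unity, so they generate the symmetric group. Hence $m_\Omega$ is independent of $\Omega$.

### Step 4. All the $\pi_l$ vanish

By Step 3, we can write $\psi=1\otimes\psi_0+\sum_{l\ge2}t_l\psi_l$. Then (7) gives
$$\pi_1=0,\qquad \mathrm{CT}(q\psi_l)|_{t=0}=-\kappa l\,\pi_l .$$

Fix $2\le l\le k$. In the small quantum ring, $p_{n+l}=\kappa qp_l$. So $p_{n+l}$ has a quantum lift $W$ with $W|_{t=0}=p_{n+l}-\kappa qp_l$. By (3), at $t=0$,
$$\xi_W(t_j)=\frac{\partial W}{\partial p_j}=\begin{cases}\kappa nq/l,&j=l,\\0,&j\ne l.\end{cases}$$
Hence $\xi_W\psi=(\kappa n/l)\,q\psi_l$ at $t=0$.

On the other hand, $[\mathcal E,\xi_W]=(n+l-1)\xi_W$, and $g_W$ has total degree $n+l-1$. By (1) and (2),
$$\xi_W\psi=\mathcal Eg_W-(n+l-1)g_W=-\mathcal E'g_W .$$
Taking constant terms at $t=0$ gives $\mathcal E'\pi_l=n\pi_l$.

But $\pi_l$ is an $H_1$-linear combination of the classes $\delta(r_i)$, which have degree less than $n$. So $\pi_l$ has no component of $H'$-degree $n$. Therefore $\pi_l=0$.

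### Step 5. Triviality

Expanding in a basis of $H'$, it remains to prove the following: *a $\mathcal P$-linear map $\delta:J_1\to H_1$ that kills $p_{n+1},\dots,p_{n+k}$ is the restriction of a derivation.*

Let $\mathcal B=H_1[x]/\Phi(x)$, and let $g=\delta(\rho(x))\in\mathcal B$, with $\delta$ applied to coefficients. Since $p_{n+l}=\sum_ix_i^l\rho(x_i)$, we have
$$0=\operatorname{Tr}_{\mathcal B/H_1}(x^lg)=[x^{-1}]\,\frac{x^{l-1}\cdot x\Phi'(x)g}{\Phi(x)}\qquad(1\le l\le k).$$
The residue pairing on $\mathcal B$ is perfect over $H_1$. Hence $x\Phi'(x)g=0$ in $\mathcal B$.

The ring $\mathcal B$ is the universal $\mathbb C[x]$-algebra with a factorization $y^n=(y-x)\Psi(y)U(y)$, where $\Psi$ and $U$ are monic of degrees $k-1$ and $n-k$. In it, $\Phi'(x)=\Psi(x)$. Thus $\mathcal B=\tilde{\mathcal B}/(x^n)$, where $\tilde{\mathcal B}$ is the universal $\mathbb C[x]$-algebra with a factorization
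$$\frac{y^n-x^n}{y-x}=\Psi(y)U(y).$$
The algebra $\tilde{\mathcal B}$ is free over $\mathbb C[x]$, because partially symmetric polynomials are free over symmetric ones. Setting $y=x$ gives $x\Psi(x)U(x)=nx^n$. So $x\Psi(x)$ is not a zero divisor in $\tilde{\mathcal B}$.

Lift $g$ to $\tilde g\in\tilde{\mathcal B}$. Then $x\Psi(x)\tilde g$ is a multiple of $x\Psi(x)U(x)$, so $\tilde g$ is a multiple of $U(x)$. Hence $g=-f(x)U(x)$ in $\mathcal B$, for some $f\in H_1[x]$ of degree less than $k$.

The non-leading coefficients of $\Phi$ freely generate $\mathcal P$. So there is a derivation $\nu:\mathcal P\to H_1$ with $\nu(\Phi)=f$. Applying $\nu$ to $x^n=\Phi U+\rho$ gives $\nu(\rho)=-fU=\delta(\rho)$ in $\mathcal B$. Both $\nu(\rho)$ and $\delta(\rho)$ have degree less than $k$ in $x$, so their coefficients agree. The coefficients of $\rho$ generate $J_1$, so $\delta=\nu|_{J_1}$. This proves Proposition 5.1. ∎

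## 6. Flag and toric factors, and the proof of Theorem A

These factors have no $t$-variables, so all quantum rings in this section are small.

**Proposition 6.1.** *If $X_1=G/B$, then $\delta|_{J_1}$ is trivial.*

*Proof.* Let $R$ be a quantum lift of $r\in J_1$. By (1) and Lemma 4.4, $\mathcal E'g_R=\xi_R\theta(\mathcal E')=0$. Hence $\delta(J_1)\subset H_1\otimes1$.

By Borel's theorem, $H_1=\mathbb C[\mathfrak h]/J_1$, where $J_1$ is generated by homogeneous Weyl invariants of degree at least $2$. The only Weyl invariants in $H_1$ are the constants.

Let $K\in J_1$ be the Killing form. Changing the lifts of the classes $x\in\mathfrak h^*$ by $\epsilon\,x(v)$, for $v\in\mathfrak h$, adds the directional derivative $\partial_v$ to $\delta$. Since $K$ is nondegenerate, we can arrange $K(\tilde x)=0$ while keeping $\delta(J_1)\subset H_1$. The new lifts need not be integral, but the small ring $\tilde A$ does not depend on them.

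In $A_1$ there is Kim's relation $K(x*)=\sum_\alpha K(\alpha^\vee)q^{\alpha^\vee}$, summed over the simple roots [K]. By degree, in $\tilde A$ it becomes
$$K(\tilde x*)=\sum_\alpha K(\alpha^\vee)q^{\alpha^\vee}+\epsilon\sum_{c_1(\beta)=1}\lambda_\beta q^\beta,\qquad\lambda_\beta\in\mathbb C.\tag{8}$$

By the divisor axiom, $\tilde x*=\tilde x+\sum_{c_1(\beta)>0}q^\beta x(\beta)T_\beta$, where the operators $x(\beta)T_\beta$ on $\tilde H$ are $\mathbb D$-linear. If $c_1(\beta)=1$, then $\beta\notin H_2(G/B)$, because $c_1(G/B)$ is even. In that case $x(\beta)T_\beta$ vanishes modulo $\epsilon$ by the Künneth formula. The product of two such operators is therefore zero.

Fix a simple root $\alpha$, so that $c_1(\alpha^\vee)=2$, and put $T=T_{\alpha^\vee}$. Take the coefficient of $q^{\alpha^\vee}$ in $[\tilde\alpha*,\tilde y*]=0$ and in (8), read as an operator identity. By the previous paragraph we get
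$$[T,\tilde y]=0\quad\text{if } y(\alpha^\vee)=0,\qquad\qquad T\tilde\alpha+\tilde\alpha T=2 .$$
Also $T(1)=0$ by degree.

Thus $s=1-\tilde\alpha T$ is $\mathbb D$-linear, fixes $1$, anticommutes with $\tilde\alpha$, and commutes with these $\tilde y$. It follows that $s(f(\tilde x))=(s_\alpha f)(\tilde x)$ for all $f\in\mathbb C[\mathfrak h]$, where $s_\alpha$ is the reflection.

Let $f$ be a homogeneous invariant of degree at least $2$. Applying $s$ to $f(\tilde x)=\epsilon\,\delta(f)$ shows that $\delta(f)\in H_1$ is fixed by every $s_\alpha$. It has positive degree, so it is zero. ∎

**Proposition 6.2.** *If $X_1=Y$, then on $J_1$ we have $\delta_\gamma=\sum_j\mu_j\delta_{\gamma_j}$ modulo trivial maps, for some $\mu_j\in\mathbb C$. If $X=Y$, the $\mu_j$ can be taken to be integers.*

*Proof.* By §4.3, $\Sigma_1$ is the complement of the hyperplanes $D_j=0$ in a vector space. Keep one index $j$ for each distinct hyperplane.

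For $o\in\Sigma'$, the unit $S(\cdot,o)$ is a constant multiple of $\prod_jD_j^{m_j(o)}$. The exponents are winding numbers, so they are locally constant in $o$. They are therefore elements $m_j\in A'$ of degree zero, and $\mu_j=\mathrm{CT}(m_j)$ is a number. If $X=Y$, then $\mu_j=m_j\in\mathbb Z$.

Since $A$ is reduced, $\theta(\xi_R)=\sum_j(D_j^{-1}\xi_RD_j)\otimes m_j$. By (2),
$$\delta_\gamma(r)=\sum_j\mu_j\,\mathrm{CT}(D_j^{-1}\xi_RD_j).$$
For $\gamma_j$ we can choose integral lifts so that $S=D_j$. Then (2) gives $\mathrm{CT}(D_j^{-1}\xi_RD_j)=\delta_{\gamma_j}(r)$. ∎

**Proof of Theorem A.** The ideal $J$ is generated by the ideals of the factors, and these involve disjoint sets of variables. So a $\mathbb C[p]$-linear map on $J$ that is trivial on each of them is trivial.

Apply Propositions 5.1 and 6.1 to $\gamma$ and to the $\gamma_j$, and Proposition 6.2 to $\gamma$. Together they show that $\delta_\gamma-\sum\mu_j\delta_{\gamma_j}$ is trivial. By Lemma 4.1,
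$$I(\gamma)=\sum_j\mu_jI(\gamma_j).$$
If $Y$ is absent, the sum is empty and $\delta_\gamma$ is trivial. This proves (1). If $X=Y$, the $\mu_j$ are integers. This proves (3).

In general, the formula shows that $I=0$ if and only if $I$ vanishes on $\pi_1T$. The value of $I$ on a loop in $T$ is the same on $X$ as on $Y$. By [EP2], it vanishes on $\pi_1T$ exactly when the barycentre of the anticanonical polytope of $Y$ is the origin. By the theorems of Futaki, Mabuchi and Wang–Zhu, this is equivalent to $Y$ being Kähler–Einstein (see [WZ]). This proves (2). ∎

## 7. Proof of Theorem C

We use a degeneration described by Weber and Wiśniewski [WW, Example 3.2]. Below, $\mathbb P(E)$ denotes the bundle of lines in $E$.

Over $\mathbb P^3$, let $E_1=\mathbb C^4/\mathcal O(-1)$, so that $\mathbb P(E_1)=Fl(1,2;4)$. A complex symplectic form on $\mathbb C^4$ gives an exact sequence
$$0\to\mathcal N\to E_1\to\mathcal O(1)\to0,\qquad\mathcal N=\mathcal O(-1)^\perp/\mathcal O(-1).$$
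The total Chern class of $\mathcal N$ is $1+h^2$, where $h$ is the hyperplane class. Scaling the extension class gives a family $E_s$, with $E_s\cong E_1$ for $s\ne0$ and $E_0=\mathcal N\oplus\mathcal O(1)$.

The bundle $E_1^*(1)=\Omega^1(2)$ is globally generated. So is its quotient $\mathcal N^*(1)$, and hence so is $E_0^*(1)$. Put $z=c_1(\mathcal O_{\mathbb P(E_s)}(1))+h$. Then $h$ and $z$ embed $\mathbb P(E_s)$ in a product of projective spaces, so $c_1=3z+2h$ is ample for every $s$.

By Moser's argument, the monotone Kähler manifolds $\mathbb P(E_0)$ and $Fl(1,2;4)$ are symplectomorphic. Choose the form on $\mathbb P(E_0)$ to be invariant under the circle rotating the summand $\mathcal O(1)$. This action is Hamiltonian, since the manifold is simply connected.

For one orientation of the circle, the associated fibration is $P=\mathbb P(\mathcal N\oplus\mathcal O(1,1))$ over $\mathbb P^3\times\mathbb P^1$. On $P$,
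$$c=3z+2h+\epsilon,\qquad (z^2-2hz+2h^2)(z+\epsilon)=0 .$$
So $z^{2+j}$ pushes forward to the degree $j$ part $s_j$ of
$$\frac1{(1-2h+2h^2)(1+\epsilon)}=(1+2h+2h^2)(1-\epsilon),$$
where $h^4=\epsilon^2=0$. Hence
$$\int_Pc^6=[h^3\epsilon]\sum_{j=0}^4\binom6{j+2}3^{j+2}s_j(2h+\epsilon)^{4-j}=4320+8640+0-5832+0=7128 .$$
In the same way, $\int_Xc_1^5=720+2160+1620=4500$. Finally,
$$0=\int_P(c+I\epsilon)^6=7128+6\cdot4500\,I,$$
so $I=-33/125$. ∎
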